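\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\newcommand\Ind{{\rm Ind}}
\newcommand\Inf{{\rm Inf}}
\newcommand\Res{{\rm Res}}
\newcommand\Def{{\rm Def}}
\newcommand\Iso{{\rm Iso}}
\newcommand\Hom{{\rm Hom}}
\newcommand\End{{\rm End}}
\newcommand\Out{{\rm Out}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\LL{\mathbb{L}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\E{\mathcal{E}}
\newcommand\eps{\varepsilon}
\newcommand\br[1]{\langle #1\rangle}
\title{The blocks of the double Burnside ring.}
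\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the primitive central idempotents of the double Burnside ring $B(G,G)$ for every finite group $G$. They correspond to the connected components of an explicit graph on the subquotients of $G$. The same graph describes the blocks of the category of integral biset functors on these subquotients, so evaluation at $G$ is a bijection on blocks, with no hypothesis on the vanishing of simple functors. For a solvable group there is a single block, unless $G$ is the direct product of $C_2$ with a group of odd order. In general the number of blocks is unbounded, and even a simple group can have more than one.
\end{abstract}
\par\noindent
{\it {\footnotesize A.M.S. subject classification: 19A22, 20C99, 20D30, 16U40.}}

\section{Introduction}
Let $G$ be a finite group. The double Burnside ring $B(G,G)$ is the endomorphism ring of $G$ in the biset category, so it acts on the value at $G$ of every biset functor. One of the first things to ask about such a ring is how it splits as a direct product, that is, what its \emph{blocks} (primitive central idempotents) are.

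For the ordinary Burnside ring the answer is a theorem of Dress \cite{dress}: the blocks correspond to the conjugacy classes of perfect subgroups. Boltje and K\"ulshammer \cite{bk} treated two subrings of $B(G,G)$, both over $\Z$ and over $\mathbb{Q}$. Over $\Z$, the bifree ring has one block for each isomorphism class of perfect subgroups, and the left-free ring has a single block. The problem remained open for the whole ring, as Rognerud points out in the introduction of \cite{rognerud}. The closest results we know are Bouc's decomposition of the category of $p$-biset functors when $p$ is invertible \cite{bouc_atoric}, and computations for small groups such as $S_3$ \cite{krauss}.

In this article we solve the problem over $\Z$ for all finite groups. By Theorem \ref{main}, \emph{the blocks of $B(G,G)$ correspond to the connected components of a graph whose vertices are the subquotients of $G$}. A group $K$ is joined to its normal subgroups of prime power index, with one exception in index $2$. It is also joined to its quotients $K/N$, unless $N$ is obstructed by a minimal normal subgroup of $K$. The obstructions form a short list, expressed by complements and by Bouc's constants $m_{K,A}$. Minimal normal subgroups of the Frattini subgroup are on this list. So is the translation subgroup of $AGL_3(2)$, because the relevant first cohomology group has order exactly $2$.

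Rognerud showed that, over a field, evaluation at $G$ is an equivalence between biset functors on the subquotients of $G$ and modules over the double Burnside algebra precisely when no simple functor vanishes at $G$. Vanishing is common and hard to control \cite{bst,rognerud}. Our theorem shows that the integral blocks are insensitive to it: \emph{evaluation at $G$ neither kills nor splits a block}. The theorem concerns the ring $B(G,G)$ itself. We do not determine the finer block decomposition of $kB(G,G)$ for a field $k$.

The proof uses a one-parameter case of the deformation of the biset category introduced by Barker and \"O\u{g}\"ut \cite{bo}, which builds on work of Boltje and Danz \cite{bd}. We take it over $\Z[[x]]$. Central idempotents lift to this ring, the generic algebra is semisimple, and the integrality of an idempotent can be tested at one prime of height one at a time. This last principle is familiar for flat families of algebras \cite{thiel}.

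In Section 2 we set up the deformation. In Section 3 we define the graph and state the theorem. We also prove there a divisibility property of $m_{K,A}$ which keeps the list of obstructions short. In Section 4 we find the generic central idempotents. In Section 5 we show that each component of the graph gives an integral idempotent, and in Section 6 that no central idempotent separates the ends of an edge. Section 7 contains the applications.

\section{Review on bisets and a deformation of their product}
All groups are finite, and our reference for bisets is \cite{bouc}. We write $\Phi(K)$ for the Frattini subgroup of $K$ and $\mu$ for the M\"obius function of its subgroup lattice. Recall that $\mu(X,K)=0$ unless $X$ is an intersection of maximal subgroups. We fix a set $\Sigma(G)$, containing $G$, of representatives of the isomorphism classes of subquotients of $G$, and we identify a subquotient with its representative. Every transitive biset has the form
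\begin{equation}\label{butterfly}
\Ind_T\circ\Inf_{T/S}^T\circ\Iso\circ\Def^{T'}_{T'/S'}\circ\Res_{T'},
\end{equation}
with data unique up to conjugation \cite[Lemma 2.1]{bst}. We call $T/S$ its \emph{middle group}.

Let $R=\Z[[x]]$ and $t=1+x$. The ring $R$ is a Noetherian unique factorization domain, and a polynomial $P\in\Z[t]$ is a unit of $R$ if and only if $P(1)=\pm1$. Let $\LL$ be the fraction field of $R$. An \emph{$R$-field} is a field $k$ with a ring homomorphism $R\to k$. A prefix $k$ denotes extension of scalars to $k$.

Let $\ell(N)$ be the number of prime factors of $|N|$, counted with multiplicity. Put $B_t(G,H)=R\otimes_\Z B(G,H)$. For a $G$-$H$-biset $U$ and an $H$-$K$-biset $V$, set
\[ [U]\circ[V]=\sum_O t^{\ell(H_{u,v})}[O]. \]
Here $O$ runs through the transitive sub-bisets of $U\times_HV$, the pair $(u,v)$ represents a point of $O$, and $H_{u,v}=\{h\in H\,;\,uh=u,\ hv=v\}$. This product is associative: for three bisets, both bracketings give the orbit of $(u,v,w)$ the weight $t^{\ell(Z)}$, where $Z$ is the stabilizer of $(u,v,w)$ in the product of the two inner groups. Modulo $x$ we recover the usual product. The weights are trivial when $U$ is right-free or $V$ is left-free. So (\ref{butterfly}) remains valid, and the only relation between elementary bisets that changes is
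\[ \Def^K_{K/M}\circ\Inf_{K/N}^K=t^{\ell(M\cap N)}\,\Inf_{K/MN}^{K/M}\circ\Def^{K/N}_{K/MN}. \]
We put $\Lambda=\bigoplus_{K,K'\in\Sigma(G)}B_t(K,K')$. The modules over $\Lambda/x\Lambda$ are the integral biset functors on $\Sigma(G)$.

Let $I(K,H)\subseteq B_t(K,H)$ be the span of the morphisms which factor through a proper subquotient of $H$, and let $I(K)=I(K,K)$. As in \cite{webb,bst}, the \emph{standard functor} $\Delta_H$ is defined by $\Delta_H(K)=B_t(K,H)/I(K,H)$. We view it as a left $\Lambda$-module with a right action of $\Out(H)$. A basis of $\Delta_H(K)$ consists of the elements $[T,\alpha]=\Ind_T^K\circ\Inf_\alpha$, where $T\leqslant K$ and $\alpha:T\to H$ is surjective, taken up to $K$-conjugation. We put $[T,\alpha]=0$ when $\alpha$ is not surjective. Then
\begin{align}
\Res^K_X[T,\alpha]&=\sum_{g\in[X\backslash K/T]}[X\cap{}^gT,{}^g\alpha],\label{res}\\
\Def^K_{K/M}[T,\alpha]&=\begin{cases}t^{\ell(M\cap T)}[TM/M,\bar\alpha]&\text{if }M\cap T\leqslant\ker\alpha,\\0&\text{otherwise.}\end{cases}\label{def}
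\end{align}
Let $\overline\Delta_H=\Delta_H\otimes_{R\Out(H)}R$. A basis of $\overline\Delta_H(K)$ consists of the conjugacy classes of sections $(T,S)$ of $K$ with $T/S\cong H$.

An element of the value at $K$ of a functor is \emph{singular} if it is killed by all restrictions to proper subgroups and all deflations by minimal normal subgroups. It is then killed by $I(K',K)$ for every $K'$.

For an element $f=\sum c_X[K/X]$ of the Burnside algebra of $K$, put $\tilde f=\sum c_X\Ind_X^K\Res^K_X$. If the marks of $f$ vanish at all subgroups of $T$, then $\tilde f\circ\Ind_T^K=0$ and $\Res^K_T\circ\tilde f=0$ \cite[Section 2.5]{bouc}. For $Y\trianglelefteq K$, let $f_Y$ be the idempotent with mark $1$ at the subgroups containing $Y$ and mark $0$ elsewhere. By \cite{dress}, its coefficients lie in $\Z_{(p)}$ if $Y=O^p(Y)$, and in $\Z$ if $Y$ is perfect. The coefficient of $[K/K]$ in $f_Y$ is $1$. Finally,
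\[ f_K=\sum_{X\leqslant K}\frac{\mu(X,K)}{|K:X|}[K/X]. \]

\section{The graph of subquotients}
For a chief factor $A$ of a group $K$, let $J(A)$ be the kernel of the outer action $K\to\Out(A)$. If $A$ is a minimal normal subgroup, then $J(A)=AC_K(A)$. Two chief factors are \emph{equivalent} if some isomorphism between them intertwines the outer actions of $K$. Two distinct minimal normal subgroups are \emph{companions} if they have a common complement in $K$. When $A$ is non-abelian, we denote by $s_A$ the order of the centralizer of the image of $K$ in $\Out(A)$. The next lemma belongs to the theory of crowns, for which see \cite{dl}.

\begin{lemma}\label{comp}
Let $A$ be a minimal normal subgroup of $K$. In 1 and 2, let $A'$ be another one.
\begin{enumerate}
\item The common complements of $A$ and $A'$ are the maximal subgroups which contain neither of them.
\item $A$ and $A'$ are companions if and only if they are equivalent and neither lies in $\Phi(K)$. In that case an automorphism of $K$ maps $A$ onto $A'$. Non-abelian companions have exactly $s_A|A|$ common complements.
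\item Let $C$ be the core of a maximal subgroup not containing $A$. Then $J(A)/C$ is the socle of $K/C$, and it is a product of one or two chief factors equivalent to $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If $X$ is maximal and contains neither, then $X\cap A$ is normal in $XA'=K$, hence trivial. The same holds for $X\cap A'$. Conversely, a common complement lies in such a maximal subgroup, and has the same order.

2. If $X$ is a common complement, then $X\cap AA'$ is the graph of an $X$-equivariant isomorphism $\phi:A\to A'$. So $A$ and $A'$ are equivalent, and $ag\mapsto\phi(a)g$ ($a\in A$, $g\in X$) is an automorphism of $K$.

Conversely, suppose that $A$ and $A'$ are equivalent and not in $\Phi(K)$. If they are non-abelian, there are $s_A|A|$ isomorphisms $\phi$ intertwining the outer actions. Each coset of $A$, and each coset of $A'$, contains exactly one element normalizing the graph of $\phi$. So the normalizer of this graph is a common complement, and each common complement arises from exactly one $\phi$. If they are abelian, choose complements $X$ of $A$ and $X'$ of $A'$. We may assume that $A'\leqslant X$ and $A\leqslant X'$. After identifying the two modules, $X$ and $X'$ are the zero sets of derivations $\delta,\delta':K\to A$. The zero set of $\delta+\delta'$ is a common complement.

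3. This follows from Baer's description of the socle of a primitive group \cite[A.15.2]{dh}.
\end{proof}

So the minimal normal subgroups outside $\Phi(K)$ fall into \emph{classes}, each made of a subgroup and its companions. For a minimal normal subgroup $A$, we put
\[ \omega_A=\sum_{\substack{X\leqslant K\\ XA=K}}\frac{\mu(X,K)}{|K:X|}\,t^{\ell(X\cap A)}. \]
This polynomial is constant on each class. Its value at $t=1$ is Bouc's constant $m_{K,A}$ \cite[Chapter 5]{bouc}.

\begin{lemma}\label{omega}
\begin{enumerate}
\item If $A$ is abelian and has $c$ complements, then $\omega_A=t^{\ell(A)}-c/|A|$. If moreover $A$ is not central, then $c/|A|=1-m_{K,A}$ is the number of conjugacy classes of complements.
\item If $A$ is not central, then $\omega_A$ is a non-constant monic polynomial in $\Z[t]$.
\item If $A$ and $A'$ are companions with $c$ common complements, then $m_{K/A',AA'/A'}=m_{K,A}+c/|A|$.
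\end{enumerate}
\end{lemma}
\begin{proof}
The proper supplements of an abelian $A$ are its complements. They are maximal, and they are not normal unless $A$ is central. This gives 1, and 2 in the abelian case.

If $A$ is non-abelian, then $f_A$ is integral, and $f_A-f_K$ only involves subgroups of proper subgroups containing $A$. So for $XA=K$, the coefficient $\mu(X,K)/|N_K(X):X|$ of $[K/X]$ in $f_K$ is an integer. This gives 2.

For 3, the supplements $X$ of $A$ containing $A'$ contribute $m_{K/A',AA'/A'}$ to $m_{K,A}$. Any other supplement with $\mu(X,K)\neq0$ lies in a maximal subgroup containing neither $A$ nor $A'$. It is therefore a common complement, and contributes $-1/|A|$.
\end{proof}

\begin{prop}\label{div}
If $A$ is a non-abelian minimal normal subgroup of $K$, then $s_A$ divides $m_{K,A}$.
\end{prop}
\begin{proof}
Let $\Omega\leqslant\Aut(A)$ be the preimage of the centralizer of the image of $K$ in $\Out(A)$, so that $|\Omega|=s_A|A|$. The group $K$ is the fibre product of $K/A$ and $\Aut(A)$ over $\Out(A)$. Conjugation on the second factor defines an action of $\Omega$ on $K$, faithful on $A$ and trivial on $K/A$. We must show that $|\Omega|$ divides
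\[ |A|\,m_{K,A}=\sum_{XA=K}\mu(X,K)\,|X\cap A|. \]
We use Weisner's theorem \cite[Corollary 3.9.3]{stanley}: in a finite lattice with largest element $K$, we have $\sum_X\mu(X,K)g(X\cap D)=0$ for every $D\neq K$ and every function $g$. Fix a prime $p$.

First, the subgroups $X$ such that $p$ divides $|X\cap A|$ contribute $0$ to the sum. Let $X$ be such a supplement and let $M=X\cap A$. Consider the chains $\sigma=(P_0<\dots<P_n)$ of non-trivial $p$-subgroups of $M$, all normal in $P_n$. We use the matching from Bux's proof of Webb's conjecture \cite{bux}. If $P_n$ is not a Sylow $p$-subgroup of $N_M(\sigma)$, append one. If it is one and $n>0$, remove it. This defines an involution on the $M$-orbits of chains, other than the orbit of the Sylow subgroups of $M$, and it commutes with the action of $X$. The orbit of $\sigma$ is $X$-stable if and only if $N_X(\sigma)A=K$. Hence
\[ |X\cap A|=\sum_\sigma(-1)^n|N_{X\cap A}(\sigma)|, \]
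summed over the chains in $X\cap A$ with $N_X(\sigma)A=K$. For all other subgroups $X$ of $K$, the sum on the right is empty. For a fixed chain $\sigma$ in $A$, its contribution depends only on $X\cap N_K(\sigma)$, and $N_K(\sigma)\neq K$. The claim follows from Weisner's theorem.

Now let $g(X)=|X\cap A|$ if $XA=K$ and $p\nmid|X\cap A|$, and $g(X)=0$ otherwise. Let $P$ be a Sylow $p$-subgroup of $\Omega$. It permutes the pairs made of a chain $X_0<\dots<X_n=K$ with $g(X_0)\neq0$ and an element of $X_0\cap A$. Counting these pairs with sign $(-1)^n$ gives a virtual character $\chi$ of $P$, of degree $|A|m_{K,A}$.

Let $1\neq\gamma\in P$, and let $X$ be $\gamma$-stable. Then $|C_{X\cap A}(\gamma)|\equiv|X\cap A|\pmod p$. If this number is prime to $p$, every coset of $X\cap A$ in $X$ contains a fixed point of $\gamma$. So $g(X)\neq0$ if and only if $g(C_X(\gamma))\neq0$, and
\[ \chi(\gamma)=\sum_X\mu^\gamma(X,K)\,g\big(X\cap C_K(\gamma)\big)=0, \]
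where $\mu^\gamma$ is the M\"obius function of the lattice of $\gamma$-stable subgroups. Therefore $|P|$ divides $\chi(1)$.
\end{proof}

\begin{de}
Let $K$ be a group.
\begin{itemize}
\item A minimal normal subgroup $A$ is \emph{rigid} if it has no companion and $m_{K,A}\in\{1,-1,\frac12\}$.
\item A class $\{A,A'\}$ of two non-central subgroups is a \emph{rigid pair} if $m_{K,A}=0$ and the common complements of $A$ and $A'$ are all conjugate.
\item A normal subgroup $N$ is \emph{unobstructed} if it contains no rigid minimal normal subgroup of $K$, and if there is no rigid pair of which it contains exactly one member.
\item A subgroup $M$ of index $2$ is \emph{exceptional} if $K=M\times C_2$ and both $|Z(M)|$ and $|M:[M,M]|$ are odd.
\end{itemize}
\end{de}

\begin{re}
A minimal normal subgroup inside $\Phi(K)$ is rigid, so an unobstructed subgroup meets $\Phi(K)$ trivially. A non-central abelian $A$ outside $\Phi(K)$ is rigid if and only if it has no companion and $|H^1(K/A,A)|=2$. If $M$ is exceptional in $K=M\times C_2$, then the factor $C_2$ is rigid, with constant $\frac12$.
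\end{re}

\begin{de}
The graph $\Gamma(G)$ has vertex set $\Sigma(G)$ and the following edges.
\begin{itemize}
\item[(E1)] $K$ is joined to $M$ if $M$ is a normal subgroup of prime power index in $K$ which is not exceptional.
\item[(E2)] $K$ is joined to $K/N$ if $N$ is an unobstructed normal subgroup of $K$.
\end{itemize}
\end{de}

\begin{theo}\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item The blocks of $B(G,G)$ are in bijection with the connected components of $\Gamma(G)$. The block of a component $\E$ is the unique central idempotent which acts on the standard module $\Delta_H(G)/x\Delta_H(G)$ as $1$ for $H\in\E$ and as $0$ for $H\notin\E$.
\item Evaluation at $G$ is a bijection from the blocks of the category of integral biset functors on $\Sigma(G)$ to the blocks of $B(G,G)$.
\end{enumerate}
\end{theo}
The proof occupies the next three sections.

\section{The generic central idempotents}
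\begin{de}
Let $k$ be an $R$-field. A group $K$ \emph{occurs} in $k\Delta_H$ if the $kB_t(K,K)$-module $k\Delta_H(K)$ has a non-zero subquotient killed by $I(K)$.
\end{de}
In that case $H$ is a subquotient of $K$, and every element of $1+kI(K)$ has the eigenvalue $1$ on $k\Delta_H(K)$. If $S$ is a composition factor of $k\Delta_H$ and $K$ has minimal order such that $S(K)\neq0$, then $K$ occurs in $k\Delta_H$.

\begin{prop}\label{generic}
Let $k$ be an $R$-field in which $t$ is transcendental over the prime field. Suppose that $K$ occurs in $k\Delta_H$. If $k$ has characteristic $0$, then $H\cong K$. If $k$ has characteristic $p>0$, then $O^p(H)\cong O^p(K)$.
\end{prop}
\begin{proof}
Put $Y=K$ in the first case and $Y=O^p(K)$ in the second. Suppose that the conclusion fails. Then $Y\cap\ker\alpha\neq1$ for every surjection $\alpha:T\to H$ with $Y\leqslant T\leqslant K$.

Consider the chains $\sigma$ of non-trivial normal subgroups of $Y$, including the empty chain. Let $|\sigma|$ be the number of terms of $\sigma$, let $M_\sigma$ be its largest term ($M_\sigma=1$ for the empty chain), and let $K_\sigma\geqslant Y$ be its stabilizer. Summing over the $K$-orbits of chains, put
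\[ \Theta=\sum_\sigma(-1)^{|\sigma|}t^{-\ell(M_\sigma)}\,\Ind_{K_\sigma}^K\Inf_{K_\sigma/M_\sigma}^{K_\sigma}\Def^{K_\sigma}_{K_\sigma/M_\sigma}\Res^K_{K_\sigma}\ \in\ 1+I(K). \]
By (\ref{res}) and (\ref{def}),
\[ \Theta[T,\alpha]=\sum_\sigma(-1)^{|\sigma|}t^{\ell(M_\sigma\cap T)-\ell(M_\sigma)}[T_\sigma M_\sigma,\alpha_\sigma]. \]
Here $\sigma$ runs through the $T$-orbits of chains with $M_\sigma\cap T\leqslant\ker\alpha$, and $\alpha_\sigma$ is trivial on $M_\sigma$ and equal to $\alpha$ on $T_\sigma=T\cap K_\sigma$. So the matrix of $\Theta$ has entries in $\Z[t^{-1}]$.

If $T\geqslant Y$, adding or removing the $T$-stable term $Y\cap\ker\alpha$ cancels the summands in pairs, so $\Theta[T,\alpha]=0$. If $T\not\geqslant Y$, then modulo $t^{-1}$ only the chains with $M_\sigma\leqslant T$ remain, and their summands are killed by $\tilde f_Y$. Hence the entries of the matrix of $\theta=\tilde f_Y\Theta$ are polynomials in $t^{-1}$ over the prime field, without constant term. It follows that $\det(1-\theta)\neq0$. Since $\theta\in1+kI(K)$, this is a contradiction.
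\end{proof}

The following statement is a one-parameter version of the generic semisimplicity theorem of \cite{bo}.
\begin{prop}\label{ss}
The action on the standard functors gives an isomorphism
\[ \LL\Lambda\cong\prod_{H\in\Sigma(G)}\End_{\LL\Out(H)}(\LL\Delta_H). \]
\end{prop}
\begin{proof}
For $b,c\in\LL\Delta_H$, let $(b,c)$ be the image of $b^{op}\circ c$ in $\LL\Delta_H(H)=\LL\Out(H)$. The right radical of this pairing is a subfunctor which vanishes at $H$. If it were non-zero, a group of minimal order at which it does not vanish would occur in $\LL\Delta_H$, against Proposition \ref{generic}. So the pairing is non-degenerate.

By (\ref{butterfly}), the span of the transitive bisets with middle group $H$ is identified with $\LL\Delta_H\otimes_{\LL\Out(H)}\LL\Delta_H^{op}$, and $a\otimes b^{op}$ acts on $\LL\Delta_H$ by $c\mapsto a\,(b,c)$. As $\LL\Out(H)$ is semisimple, this span maps bijectively onto $\End_{\LL\Out(H)}(\LL\Delta_H)$. It kills $\LL\Delta_{H'}$ unless $H'$ is a subquotient of $H$. So our map is block triangular with bijective diagonal blocks.
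\end{proof}

For $\E\subseteq\Sigma(G)$, let $e_\E\in\LL\Lambda$ be the central idempotent which acts on $\LL\Delta_H$ as $1$ if $H\in\E$ and as $0$ otherwise. Let $e_\E(G)$ be its component in $\LL B_t(G,G)$. This component determines $\E$, since $\Delta_H(G)\neq0$ for all $H\in\Sigma(G)$.

\begin{lemma}\label{lift}
The central idempotents of $B(G,G)$ are the reductions modulo $x$ of those $e_\E(G)$ which lie in $B_t(G,G)$. The central idempotents of $\Lambda/x\Lambda$ are the reductions of those $e_\E$ which lie in $\Lambda$.
\end{lemma}
\begin{proof}
A central idempotent of $B(G,G)$ lifts to an idempotent $e$ of the $x$-adically complete algebra $B_t(G,G)$. The modules $eB_t(G,G)(1-e)$ and $(1-e)B_t(G,G)e$ vanish modulo $x$, hence vanish. So $e$ is central.

By Proposition \ref{ss}, $e$ acts on $\LL\Delta_H(G)$ as some central idempotent $c$ of $\LL\Out(H)$. So $c$ preserves $\Delta_H(G)$, and therefore each of the transitive permutation modules of which $\Delta_H(G)$ is the direct sum. On such a module, of rank $n$, the diagonal entries of $c$ are all equal to some $d\in R$. The trace $nd$ is an integer between $0$ and $n$, and $R\cap\mathbb{Q}=\Z$. So $c$ acts on this module as $0$ or as $1$. All these modules contain the trivial representation, so $c$ acts in the same way on all of them. Thus $e=e_\E(G)$ for some $\E$. The proof for $\Lambda$ is the same.
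\end{proof}

\section{The idempotent of a component}
Let $k$ be an $R$-field of characteristic $0$. For a surjection $\alpha:K\to H$, put
\[ \br{\alpha}=\tilde f_K[K,\alpha]=\sum_{X\leqslant K}\frac{\mu(X,K)}{|K:X|}[X,\alpha|_X]. \]
These elements, for $\alpha$ taken up to conjugation, form a basis of $U=\tilde f_K\,k\Delta_H(K)$, as in \cite{bouc_simple}. The space $U$ consists of the elements killed by all proper restrictions. For a minimal normal subgroup $A$, put
\[ \pi_A=\tilde f_K\circ\Inf_{K/A}^K\circ\Def^K_{K/A}\in kI(K). \]
If $X$ is a complement of $A$, we write $\alpha_X$ for the homomorphism which is trivial on $A$ and equal to $\alpha$ on $X$.

\begin{lemma}\label{pi}
\begin{enumerate}
\item If $A\leqslant\ker\alpha$, then $\pi_A\br\alpha=\omega_A\br\alpha$. Otherwise
\[ \pi_A\br\alpha=-\frac1{|A|}\sum_X\br{\alpha_X}, \]
where $X$ runs through the complements of $A$ such that $X\ker\alpha=K$. These complements are maximal subgroups.
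\item An element of $U$ is singular if and only if it is killed by all the $\pi_A$.
\item Let $B\neq A$ be a minimal normal subgroup which is not a companion of $A$. Then the homomorphisms $\alpha_X$ in 1 agree with $\alpha$ on $B$, and $\pi_A$ and $\pi_B$ commute on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $\Def^K_{K/A}\br\alpha$ is killed by all proper restrictions, so it is determined by its terms of the form $[K/A,\beta]$. By (\ref{def}), these come from the subgroups $X$ with $XA=K$, $X\ker\alpha=K$ and $X\cap A\leqslant\ker\alpha$. Moreover $\tilde f_K\circ\Inf_{K/A}^K$ sends $\br\beta$ to the basis vector given by the composite $K\to K/A\to H$. This proves 2 and the first formula.

If $A\not\leqslant\ker\alpha$, the subgroups $X$ above are complements of $A$. Since $\ker\alpha$ centralizes $A$, the $X$-stable subgroups of $A$ are normal in $K$. So $X$ is maximal and $\mu(X,K)=-1$. This completes the proof of 1.

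In 3, each $X$ contains $B$ by Lemma \ref{comp}. This gives the first claim, and also the commutation on $\br\alpha$ when $\alpha$ kills $A$ or $B$. Otherwise both composites send $\br\alpha$ to $\frac1{|A||B|}\sum\br{\alpha_{X,Y}}$. Here $X$ and $Y$ are maximal subgroups complementing $A$ and $B$ respectively, with $\alpha(X\cap Y)=H$, and $\alpha_{X,Y}$ is trivial on $AB$ and equal to $\alpha$ on $X\cap Y$.
\end{proof}

\begin{prop}\label{char0}
Let $k$ be an $R$-field of characteristic $0$. If $K$ occurs in $k\Delta_H$, then $H\cong K/N$ for some unobstructed $N$.
\end{prop}
\begin{proof}
Suppose that every surjection $K\to H$ has an obstructed kernel. We construct an element of $1+kI(K)$ which is nilpotent on $k\Delta_H(K)$.

If $A$ is rigid, then by Lemma \ref{omega} either $\omega_A$ or $2\omega_A$ is a unit of $R$. The element $\rho_A=1-\omega_A^{-1}\pi_A$ kills $\br\alpha$ whenever $A\leqslant\ker\alpha$.

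Let $\{A,A'\}$ be a rigid pair and let $\omega=\omega_A=\omega_{A'}$. Then $\omega^2-1$ is a unit of $R$. Put
\[ \rho_{A,A'}=\frac{(\pi_A+\pi_{A'}-\omega)^2-1}{\omega^2-1}\in1+kI(K). \]
Let $U'$ be the span of the $\br\beta$ such that $\beta$ kills $AA'$. It is stable under $\pi_A$ and $\pi_{A'}$. Suppose that $\alpha$ kills $A$ but not $A'$. In the formula for $\pi_{A'}\br\alpha$, the complements containing $A$ give elements of $U'$. The others are the $|A|$ conjugates of a common complement $X$. They all give the same vector $\br{\alpha^*}$, where $\alpha^*$ kills $A'$ and agrees with $\alpha$ on $X$. Note that $\alpha^*(A)=\alpha(X\cap AA')=\alpha(A')\neq1$. By symmetry, modulo $U'$ the operator $\pi_A+\pi_{A'}-\omega$ sends $\br\alpha$ to $-\br{\alpha^*}$, and $\br{\alpha^*}$ to $-\br\alpha$. So $\rho_{A,A'}\br\alpha\in U'$.

Let $\theta$ be the product, in any order, of all the $\rho_A$ and $\rho_{A,A'}$. Let $U_j$ be the span of the $\br\alpha$ such that $\alpha$ kills both members of at least $j$ rigid pairs. By Lemma \ref{pi}, each factor of $\theta$ preserves the property of killing both members of a given rigid pair. It also preserves any obstruction coming from another rigid subgroup or rigid pair. Since every $\ker\alpha$ is obstructed, we get $\theta U_j\subseteq U_{j+1}$. Hence $\theta\tilde f_K$ is nilpotent on $k\Delta_H(K)$, and $K$ does not occur.
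\end{proof}

\begin{prop}\label{integral}
If $\E$ is a union of connected components of $\Gamma(G)$, then $e_\E\in\Lambda$.
\end{prop}
\begin{proof}
Put $e=e_\E$. Since $R$ is normal and $\Lambda$ is free, it suffices to show that $e\in\Lambda_\mathfrak{p}$ for each prime ideal $\mathfrak p$ of height one. Let $k$ be the residue field at $\mathfrak p$. If $e\notin\Lambda_\mathfrak p$, then
\[ \big(e\Lambda_\mathfrak p\oplus(1-e)\Lambda_\mathfrak p\big)/\Lambda_\mathfrak p \]
is a non-zero module of finite length, and it is a quotient of both $e\Lambda_\mathfrak p$ and $(1-e)\Lambda_\mathfrak p$. The first of these lattices embeds in a sum of copies of the $(\Delta_H)_\mathfrak p$ with $H\in\E$, and similarly for the second with $H\notin\E$. So there are $H\in\E$ and $H'\notin\E$ such that $k\Delta_H$ and $k\Delta_{H'}$ share a composition factor. Some group $K$ then occurs in both.

It therefore suffices to prove that if $K$ occurs in $k\Delta_H$, then $K$ and $H$ lie in the same component. In characteristic $0$ this is Proposition \ref{char0}. Otherwise $\mathfrak p=pR$ and $k=\F_p((x))$, so $O^p(H)\cong O^p(K)=Y$ by Proposition \ref{generic}. We may assume that $H\not\cong K$. Both groups are equal or joined to $Y$ by (E1), except in the following two cases, where $p=2$.
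\begin{itemize}
\item $Y$ is exceptional in $K=Y\times A$. Then $H\cong Y$, and the only sections of $K$ isomorphic to $Y$ are $(Y,1)$ and $(K,A)$. Identifying $K/A$ with $Y$, we have
\[ \begin{pmatrix}\Res^K_Y\\ \Def^K_{K/A}\end{pmatrix}\begin{pmatrix}\Ind_Y^K&\Inf_{K/A}^K\end{pmatrix}=\begin{pmatrix}2&1\\1&t\end{pmatrix}. \]
The determinant $2t-1$ is a unit. So an element of $I(K)$ acts as the identity on $\Delta_Y(K)$, and $K$ does not occur.
\item $H\cong Y\times C_2$, with $Y$ exceptional in $H$. Write $H\cong T/S$ with $T\leqslant K$. Then $Y\leqslant T$ and $S\cap Y=1$. Either $S=1$, or $S$ contains an involution centralizing $Y$. In both cases $K$ has a subgroup $M\cong H$ containing $Y$. A chain of subgroups of index $2$ from $M$ up to $K$ has no exceptional step, so it joins $H$ to $K$.\qedhere
\end{itemize}
\end{proof}

\section{Central idempotents are constant along the edges}
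In this section $\E$ is a subset of $\Sigma(G)$ such that $e=e_\E(G)$ lies in $B_t(G,G)$, and $\eps$ is the characteristic function of $\E$. We show that $\eps$ takes the same value at the two ends of each edge.

For $K\in\Sigma(G)$, choose a section $(T,S)$ of $G$ with $T/S\cong K$ and $|T|$ minimal. Then $S\leqslant\Phi(T)$. Put $y=\Ind_T^G\circ\Inf_{T/S}^T\in B_t(G,K)$. Since $e$ acts on $\Delta_K(G)$ as $\eps(K)$, we have
\begin{equation}\label{ey}
ey=\eps(K)y+z\quad\text{with }z\in I(G,K).
\end{equation}

\begin{lemma}\label{link}
Let $k$ be an $R$-field, and let $v$ be a singular element of $k\Delta_H(K)$ or of $k\overline\Delta_H(K)$. If $yv\neq0$, then $\eps(K)=\eps(H)$.
\end{lemma}
\begin{proof}
We have $\eps(H)yv=eyv=\eps(K)yv$, by (\ref{ey}).
\end{proof}

\begin{prop}\label{e1}
If $M$ is a normal subgroup of $p$-power index in $K$ and is not exceptional, then $\eps(K)=\eps(M)$.
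\end{prop}
\begin{proof}
We view $\F_p$ as an $R$-field with $t=1$.

\emph{1. The index is $p$ and $M$ is not a direct factor.} Every minimal normal subgroup of $K$ lies in $M$. By (\ref{res}) and (\ref{def}), the element $v=(M,1)$ of $\F_p\overline\Delta_M(K)$ is singular. As $yv$ is a basis vector, Lemma \ref{link} applies.

\emph{2. The index is $p$ and $K=M\times C_p$.} Let $\A$ be the set of central subgroups of order $p$ which have a complement, and let $\mathcal M$ be the set of their complements. The members of $\mathcal M$ are isomorphic to $M$, by the Krull--Schmidt theorem. Each $A\in\A$ has $h=|\Hom(M,C_p)|$ complements, and each $M'\in\mathcal M$ complements $h'=|\Hom(C_p,Z(M))|$ members of $\A$.

Suppose that $\eps(K)\neq\eps(M)$. Replacing $e$ by $1-e$ if necessary, we may assume that $\eps(K)=1$. Then $y+z$ kills the vectors $(M',1)$ and $(K,A)$ of $\overline\Delta_M(K)$, for $M'\in\mathcal M$ and $A\in\A$. By (\ref{res}) and (\ref{def}), a transitive biset in $I(G,K)$ kills all these vectors unless the section $(T',S')$ in its decomposition (\ref{butterfly}) is itself one of them. Apply the linear form on $\overline\Delta_M(G)$ which is $1$ on the sections whose upper group has order $|T|/p$, and $0$ on the others. We obtain elements $a_{M'}$ and $b_A$ of $R$ such that
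\[ 1+p\,a_{M'}+\sum_{A\not\leqslant M'}b_A=0\quad(M'\in\mathcal M),\qquad \sum_{M'\not\geqslant A}a_{M'}+t\,b_A=0\quad(A\in\A). \]
The determinant of this system is a polynomial in $t$ with leading term $p^{|\mathcal M|}t^{|\A|}$. So the solution in $\LL$ is unique. There is a solution with all $a_{M'}$ equal and all $b_A$ equal, and it has $a_{M'}=-t/(pt-hh')$. Hence $p-hh'=\pm1$. Since $hh'$ is a power of $p$, this forces $p=2$ and $h=h'=1$. Thus $M$ is exceptional, a contradiction.

\emph{3. The general case.} In a chain of normal steps of index $p$ from $M$ to $K$, only the lowest step can be exceptional. So it remains to treat the case where $|K:M|=4$ and $M$ is exceptional in each of the one or three intermediate subgroups. Then $M=O^2(K)$, and these subgroups are the $M\times Z_i$, with $Z_i$ central of order $2$ in $K$. When there are three, the $Z_i$ generate a four-group. Put
\[ v=(M,1)+\sum_i(MZ_i,Z_i)\in\F_2\overline\Delta_M(K). \]
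Each term is killed by restriction to a subgroup not containing $M$, and by deflation by a minimal normal subgroup inside $M$. The other minimal normal subgroups are the $Z_i$. Under restriction to $MZ_i$, the terms $(M,1)$ and $(MZ_i,Z_i)$ are multiplied by $2$. Under deflation by $Z_i$, they have the same image. Under either operation the two remaining terms, if present, have the same image. So $v$ is singular. Finally $yv\neq0$, because $(M,1)$ is the only term with an upper group of order $|M|$.
\end{proof}

We turn to the edges (E2). The first step isolates one class of minimal normal subgroups. For a minimal normal subgroup $A$, we denote by $V_A$ the product of all the minimal normal subgroups equivalent to $A$.

\begin{lemma}\label{split}
Let $N\neq1$ be unobstructed in $K$. Choose a minimal normal subgroup $A\leqslant N$ with $|K:J(A)|$ as large as possible, and let $\A$ be its class. Let $M$ be the intersection of $N$ with all the maximal subgroups which fail to contain some member of $\A$.
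\begin{enumerate}
\item The minimal normal subgroups of $K$ in $M$ are those in $N$ which are not in $\A$. In particular, $M$ is unobstructed and $M\neq N$.
\item $N/M$ is unobstructed in $K/M$.
\item If $M=1$ and $N\not\leqslant V_A$, then $A$ is not central and $V_A\leqslant N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from Lemma \ref{comp}.

For 2, write bars for images in $K/M$. The members of $\A$ have their images in the class of $\bar A$. These images are distinct, since $M$ contains no minimal normal subgroup equivalent to $A$. If $Y/M\leqslant\bar N$ is minimal normal in $\bar K$, then one of the maximal subgroups defining $M$ does not contain $Y$. So $Y/M$ lies in the class of $\bar A$.

We claim that every member $Y/M$ of this class comes from $\A$. For each minimal normal subgroup $B_j\leqslant M$, let $C_j$ be the core of a maximal subgroup not containing $B_j$. Let $C=\bigcap_jC_j$, so that $C\cap M=1$. If $Y\cap C\neq1$, then $Y\cap C$ is a member of $\A$ with image $Y/M$. Otherwise $Y/M$ is $K$-isomorphic to a chief factor $F$ of some $K/C_j$, which we may take either below or above $J(B_j)$. In the first case $B_j$ is equivalent to $A$ by Lemma \ref{comp}, so $B_j\in\A$, which is false. In the second case $J(A)=J(F)$ properly contains $J(B_j)$, against the choice of $A$. The claim follows.

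The resulting bijection between the two classes preserves centrality and inclusion in $N$. It also preserves the constants $m$ and the common complements, because all the maximal subgroups involved contain $M$. This proves 2.

For 3, suppose that $M=1$ and $N\leqslant J(A)$. By Lemma \ref{comp}, $N$ embeds in a product of socles of primitive quotients of $K$. So $N$ is a product of minimal normal subgroups of $K$, and $N\leqslant V_A$. It remains to note that $N\leqslant J(A)$ holds when $A$ is central. It also holds when some $A'$ equivalent to $A$ is not contained in $N$, since $N$ then centralizes $A'$.
\end{proof}

\begin{lemma}\label{sing}
Let $A\leqslant N$ be normal subgroups of $K$, where $A$ is minimal normal, non-central and not in $\Phi(K)$. Put $V=V_A$. Assume that every minimal normal subgroup of $K$ in $N$ lies in the class of $A$, and that one of the following holds:
\begin{itemize}
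\item[(i)] $N\leqslant V$;
\item[(ii)] $V\leqslant N$, and a minimal normal subgroup $B\not\leqslant N$ has no companion whenever it has a complement $X$ with $XN=K$.
\end{itemize}
Write $|VN/N|=|A|^j$, and put
\[ \nu=\begin{cases}t^{\ell(A)}-(1-m_{K,A})\,|\Hom_K(A,VN/N)|&\text{if $A$ is abelian,}\\ \omega_A-js_A&\text{otherwise.}\end{cases} \]
If $\nu(1)\neq\pm1$, then $\eps(K)=\eps(K/N)$.
\end{lemma}
\begin{proof}
The monic polynomial $\nu$ is not a unit of $R$ and is not divisible by a prime number. So the residue field $k$ at a prime factor of $\nu$ has characteristic $0$, and $\nu=0$ in $k$.

Let $H=K/N$, with projection $\alpha$. Let $\mathcal O$ be the set of surjections $\beta:K\to H$ which are congruent to $\alpha$ modulo $VN/N$ and equal to $\alpha$ on $\Phi(K)$. Their kernels meet $\Phi(K)$ trivially. Put $v_0=\sum_{\beta\in\mathcal O}\br\beta$.

Let $A_1$ be in the class of $A$. By Lemma \ref{pi},
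\[ \pi_{A_1}v_0=\sum_{\substack{\beta_0\in\mathcal O\\ \beta_0(A_1)=1}}\Big(\omega_A-\frac{c(\beta_0)}{|A|}\Big)\br{\beta_0}. \]
Here $c(\beta_0)$ counts the pairs $(X,\beta)$, where $X$ is a complement of $A_1$ and $\beta\in\mathcal O$ agrees with $\beta_0$ on $X$ without killing $A_1$.

If $A$ is abelian, then for each of the $(1-m_{K,A})|A|$ complements $X$, the maps $\beta$ correspond to the non-zero elements of $\Hom_K(A_1,VN/N)$.

If $A$ is non-abelian and $(X,\beta)$ is such a pair, then $X$ is a common complement of $A_1$ and of some $A_2\leqslant\ker\beta$. It determines $A_2$, being the normalizer of $D=X\cap A_1A_2$. Also $\beta_0(A_2)=\beta_0(D)=\beta(A_1)\neq1$. Conversely, each common complement of $A_1$ and of one of the $j$ factors of $V$ outside $\ker\beta_0$ gives exactly one pair. So $c(\beta_0)=js_A|A|$.

In both cases the coefficient of $\br{\beta_0}$ is $\nu$. Hence $\pi_{A_1}v_0=0$.

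In case (i), each $\ker\beta$ is a product of members of the class of $A$. By Lemma \ref{comp}, a maximal subgroup which supplements $\ker\beta$ contains every minimal normal subgroup $B$ outside this class. So $\pi_Bv_0=0$, and $v_0$ is singular. The coefficients in $yv_0$ of the basis vectors $[T,\beta']$ add up to $|\mathcal O|$. So $yv_0\neq0$, and Lemma \ref{link} applies.

In case (ii), we have $v_0=\br\alpha$. Let $\B$ be the set of minimal normal subgroups $B$ with $\pi_B\br\alpha\neq0$. They lie outside $N$ and outside $\Phi(K)$, and they have no companion. So the corresponding $\pi_B$ commute on $U$ with all the operators $\pi_{B'}$. Also $\pi_B^2=\omega_B\pi_B$ on $U$. Let $\B_0$ be the set of $B\in\B$ with $\omega_B=0$ in $k$. Choose $\B_1\subseteq\B_0$ maximal such that $w=\prod_{B\in\B_1}\pi_B\br\alpha$ is non-zero. Then
\[ v=\prod_{B\in\B\setminus\B_0}(1-\omega_B^{-1}\pi_B)\,w \]
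is singular.

We check that $yv\neq0$. By Lemma \ref{pi}, $\pm w$ is a combination with positive rational coefficients of vectors $\br\beta$ whose kernels all contain the same number $n_0$ of minimal normal subgroups. The kernels arising in $v-w$ contain more than $n_0$ of them. All these kernels meet $\Phi(K)$ trivially, so the count can be made on their images in $K/\Phi(K)=T/\Phi(T)$. Consider the basis vectors $[T,\beta']$ of $\Delta_H(G)$ such that the image of $\ker\beta'$ contains exactly $n_0$ minimal normal subgroups of $T/\Phi(T)$. This condition is invariant under $N_G(T)$. So the coefficients of these vectors in $yv$ add up to the sum of the coefficients of $w$, which is non-zero. Lemma \ref{link} applies again.
\end{proof}

\begin{prop}\label{e2}
If $N$ is unobstructed in $K$, then $\eps(K)=\eps(K/N)$.
\end{prop}
\begin{proof}
Take a counterexample with $|K|$ minimal, and then with $|N|$ minimal. Choose $A$ and $M$ as in Lemma \ref{split}, and put $V=V_A$ and $m=m_{K,A}$. If $M\neq1$, then $\eps(K)=\eps(K/M)=\eps(K/N)$ by minimality. So $M=1$, and all the minimal normal subgroups in $N$ lie in the class of $A$. We will use Gasch\"utz's theorem that an abelian normal subgroup which meets $\Phi(K)$ trivially has a complement.

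If $A$ is central, then $N\leqslant V$ is a central $p$-group, and $K=N\times K_1$. The subgroup $K_1$ is not exceptional, since otherwise $N$ would be rigid. This contradicts Proposition \ref{e1}. So $A$ is not central.

\emph{1. One of the hypotheses (i) and (ii) of Lemma \ref{sing} holds.} Otherwise $V\leqslant N$, and some minimal normal subgroup $B\not\leqslant N$ has both a companion $B'$ and a complement $X$ with $XN=K$. The subgroup $X$ is maximal. The subgroup $N_1=N\cap X$ is normal in $XB=K$, and it contains the same minimal normal subgroups as $N$. So $N_1$ is unobstructed, and $1\neq N_1\neq N$.

In $K/N_1$, the subgroup $N/N_1$ is minimal normal, and it is a companion of the image of $B$. As $BB'\cap N=1$, the image of $BB'$ contains a second companion of $N/N_1$. This is clear in the non-abelian case. In the abelian case this image contains at least three minimal normal subgroups, of which at most one lies in the Frattini subgroup. So $N/N_1$ is unobstructed. By minimality $\eps(K)=\eps(K/N_1)=\eps(K/N)$, a contradiction.

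By Lemma \ref{sing} we now have $\nu(1)=\pm1$. If $A$ is non-abelian, Proposition \ref{div} gives $s_A=1$. If $A$ is abelian, then $(1-m)|\Hom_K(A,VN/N)|=2$. Three cases remain.

\emph{2. $V\leqslant N$.} Then $m=\pm1$, and $m=-1$ if $A$ is abelian. As $A$ is not rigid, it has a companion $A'$. So $A$ is unobstructed and $A\neq N$.

Let $Y/A$ be a minimal normal subgroup of $K/A$. Either $Y=AA'$ or $Y$ centralizes $A'$. In both cases $Y\leqslant J(A)$. Thus $Y=A\times C_Y(A)$ if $A$ is non-abelian, and $Y=A\times(Y\cap X)$ if $A$ is abelian with complement $X$. So $Y/A$ is the image of a minimal normal subgroup of $K$.

It follows that the minimal normal subgroups of $K/A$ in $N/A$ are exactly those equivalent to $A$. They form a class, since in the abelian case $V$ has a complement. By Lemma \ref{omega}, the constant of this class is $m+1\in\{0,2\}$ in the non-abelian case. In the abelian case it is an integer which is greater than $-1$ and at most $0$. So $N/A$ is unobstructed, and $\eps(K)=\eps(K/A)=\eps(K/N)$ by minimality.

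\emph{3. $N<V$ and $A$ is abelian.} Then $m=0$, $V/N\cong A$ and $\End_K(A)=\F_2$. All the complements of $A$ are conjugate. If $N\neq A$, then $N$ contains a companion $A'$ of $A$. Since $N$ has a complement, $A$ has a complement containing $A'$, and it cannot be conjugate to a common complement. So $N=A$, and $V$ contains exactly three minimal normal subgroups. One of them is the intersection of $V$ with every complement of $A$. The third is then the only companion of $A$. So $A$ belongs to a rigid pair, and $N$ is obstructed.

\emph{4. $N<V$ and $A$ is non-abelian.} Let $n\geqslant2$ be the size of the class of $A$. Let $N'$ be the product of $N$ with one more member of the class. Replacing $N$ by $N'$ changes $\nu(1)=m-j$ into $\nu(1)+1\in\{0,2\}$. So $\eps(K)=\eps(K/N')$ by Lemma \ref{sing}. By Lemma \ref{omega},
\[ m_{K/N,N'/N}=m+n-j=n+\nu(1). \]
If this number is at least $2$, then $N'/N$ is unobstructed, and $\eps(K/N)=\eps(K/N')$ by minimality. Otherwise $n=2$, $j=1$ and $m=0$. Since $s_A=1$, the class of $A$ is then a rigid pair, and $N$ is obstructed.

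Each case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\E$ is a union of components, then $e_\E\in\Lambda$ by Proposition \ref{integral}, and so $e_\E(G)\in B_t(G,G)$. If $e_\E(G)\in B_t(G,G)$, then $\E$ is a union of components by Propositions \ref{e1} and \ref{e2}. By Lemma \ref{lift}, the central idempotents of both $B(G,G)$ and $\Lambda/x\Lambda$ are therefore indexed by the unions of components. The two indexings are compatible with evaluation at $G$.
\end{proof}

\section{Some applications}
Perfect groups still govern the blocks, as in the theorems of Dress and of Boltje and K\"ulshammer.

\begin{coro}\label{perfect}
Every component of $\Gamma(G)$ contains either a perfect group, or a group $X\times C_2$ where $X$ is perfect with center of odd order.
\end{coro}
\begin{proof}
Let $K$ have minimal order in its component. All its normal subgroups of prime index are exceptional. So if $K$ is not perfect, then $K=X\times C_2$ with $X$ exceptional. A normal subgroup of odd prime index in $X$ would give one in $K$, so $X$ is perfect.
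\end{proof}

\begin{coro}
Let $G$ be solvable. If $G$ is the direct product of $C_2$ with a group of odd order, then $B(G,G)$ has two blocks. Otherwise it has only one.
\end{coro}
\begin{proof}
By Corollary \ref{perfect}, every component contains $1$ or $C_2$. This settles the case where $|G|$ is odd. If $4$ divides $|G|$, a subgroup of order $4$ is joined to both $1$ and $C_2$.

Otherwise $G=O\rtimes C_2$ with $|O|$ odd. If the action is not trivial, then $G$ has a dihedral subgroup $D$ of order $2p$ for some odd prime $p$. The group $D$ is joined to $C_p$ by (E1), and $C_p$ is joined to $1$. Also $D$ is joined to $C_2$ by (E2), since $m_{D,C_p}=0$. If the action is trivial, then in each subquotient of even order the subgroup of index $2$ is exceptional and the subgroup of order $2$ is rigid. So no edge changes the parity of the order.
\end{proof}

\begin{coro}
Suppose that $G/\Phi(G)$ is a non-abelian simple group. Then each quotient $K$ of $G$ with $\Phi(K)\neq1$ is an isolated vertex of $\Gamma(G)$, and so defines a block of $B(G,G)$.
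\end{coro}
\begin{proof}
Such a group $K$ is perfect, and all its minimal normal subgroups lie in $\Phi(K)$. So it is not joined to any smaller group. A subgroup of $G$ having $K$ as a subquotient maps onto $G/\Phi(G)$, hence is equal to $G$. So a larger vertex joined to $K$ would be another quotient of the same kind, which is impossible.
\end{proof}

\begin{ex}
Let $p\geqslant5$ be a prime and let $G=SL_2(\Z/p^n\Z)$. No proper subgroup of $G$ maps onto $PSL_2(\F_p)$, by \cite[IV.3.4]{serre}. The corollary applies to $SL_2(\Z/p^i\Z)$ for $1\leqslant i\leqslant n$, and to its quotient by $\{\pm1\}$ for $2\leqslant i\leqslant n$. So $B(G,G)$ has at least $2n$ blocks, although $G$ has only one non-abelian composition factor.
\end{ex}

\begin{ex}
The ring $B(A_5,A_5)$ has a single block, because $m_{A_5,A_5}=0$ and the proper subquotients of $A_5$ are solvable. On the other hand, $A_8\cong GL_4(2)$ has a subgroup $K=AGL_3(2)$ of index $15$. The group $K$ is perfect. Its only minimal normal subgroup $A=\F_2^3$ is rigid, since $H^1(GL_3(2),A)$ has order $2$. The only larger subquotient of $A_8$ involving $K$ is $A_8$ itself, which is simple. So $K$ is an isolated vertex of $\Gamma(A_8)$, and $B(A_8,A_8)$ has a non-trivial central idempotent.
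\end{ex}

\end{document}
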